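\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Identifiability without invertibility]{Identifiability of linearly observation-driven models without invertibility}
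\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linearly observation-driven model is known to be identifiable exactly when its two lag polynomials are coprime, provided that the feedback roots lie in the open unit disc, that the stationary solution is unique and that a logarithmic moment is finite. We remove these three assumptions. For a general observation kernel, we show that any further failure of identifiability must come from poles of the transfer function outside the closed unit disc. We then prove that, for regular kernels, these poles are identified too, apart from two explicit types of exceptions, each of which contains counterexamples. For the log-linear Poisson and negative binomial autoregressions of any order, this settles identifiability at every parameter outside one hyperplane, whether or not the model is invertible.
\end{abstract}

\subjclass[2020]{Primary: 62M10; Secondary: 60G10, 60J05.}
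\keywords{identifiability, invertibility, observation-driven models, time series of counts}
\maketitle

\section{Introduction}

In an observation-driven model \cite{cox}, each observation is drawn from a distribution indexed by a hidden variable, which is then updated by a deterministic rule. When the rule is linear, one obtains the linearly observation-driven models (LODMs) of Douc, Roueff and Sim \cite{drs}. The GARCH model and the log-linear Poisson autoregression of \cite{ft} are two members of this class.

For the GARCH model, coprimeness of the two lag polynomials was shown to imply identifiability in \cite{bhk}. By \cite[Theorem~17]{drs}, this condition is necessary and sufficient for every LODM with an injective and non-degenerate kernel, under three further hypotheses: the stationary solution is unique, it has a logarithmic moment, and the roots of the feedback polynomial lie in the open unit disc. The last hypothesis provides \emph{invertibility}, meaning that the hidden variable is a function of past observations. The identifiability results of \cite{nl} and the consistency results of \cite{sdr} also concern invertible models. Yet stationarity does not force the roots into the disc. For example, the log-linear Poisson autoregression has stationary solutions with arbitrarily large feedback roots.

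To our knowledge, identifiability results that allow such roots have been confined to linear processes, whose moving average representation is essentially unique in the non-Gaussian case, see \cite{findley,cheng,gz15}. They rely on independent additive innovations, which count models do not possess.

We extend \cite[Theorem~17]{drs} in two steps. Call a pole of the transfer function \emph{explosive} if its modulus exceeds one. Theorem~\ref{thm:general} states that two stationary LODMs with the same law of observations and the same explosive poles have the same conditional distributions. It assumes nothing about the kernels, moments or uniqueness. It extends the known criterion to the closed unit disc, and no larger disc is possible for general kernels. Theorem~\ref{thm:main}, our main result, states that for a regular kernel the explosive poles are themselves identified, unless the log-density is a polynomial of low degree or has a telescoping form. Neither exception can be deleted, and the usual count models fall under neither. For data that are bounded below, our proof requires that the transfer function have no pole at $1$.

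Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:examples} presents examples and counterexamples. The results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:appli}. The two main proofs occupy Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal definitions}
We write $u_{k:l}=(u_k,\dots,u_l)$. Throughout, $\mathsf X$ is a Borel subset of $\R$, $\mathsf Y$ is a standard Borel space and $\Upsilon:\mathsf Y\to\R$ is a fixed measurable map. A random variable is called constant if it is a.s.\ equal to a deterministic value.

\begin{definition}[Stationary solution]
Let $p,q\ge1$, let $\theta=(\omega,a_{1:p},b_{1:q})\in\R^{1+p+q}$ and let $G$ be a probability kernel from $\mathsf X$ to $\mathsf Y$. A \emph{stationary solution} for $(\theta,G)$ is a strictly stationary process $(X_t,Y_t)_{t\in\Z}$ in $\mathsf X\times\mathsf Y$ such that
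\begin{equation}\label{eq:model}
Y_t\mid\cF_t\sim G(X_t;\cdot),\qquad
X_t=\omega+\sum_{k=1}^pa_kX_{t-k}+\sum_{k=1}^qb_kU_{t-k},
\end{equation}
where $U_t=\Upsilon(Y_t)$ and $\cF_t=\sigma(X_s,Y_{s-1}:s\le t)$. We denote by $\tilde G(x;\cdot)$ the image of $G(x;\cdot)$ under $\Upsilon$.
\end{definition}

\subsection{The transfer function}
Set
\[
P(z)=z^p-\sum_{k=1}^pa_kz^{p-k},\qquad Q(z)=\sum_{k=1}^qb_kz^{q-k},\qquad R(z)=z^{p-q}\frac{Q(z)}{P(z)}.
\]
Near infinity, the \emph{transfer function} $R$ has an expansion $\sum_{k\ge1}r_kz^{-k}$. Its poles in $\{|z|>1\}$ are called \emph{explosive}, and are always counted with multiplicity. With the shift $(SX)_t=X_{t+1}$, the recursion in \eqref{eq:model} reads
\begin{equation}\label{eq:rec}
P(S)X=\omega+S^{p-q}Q(S)U.
\end{equation}

\subsection{Equivalence classes}
Objects attached to a second model carry a bar. Two stationary solutions are \emph{equivalent} if their observations have the same law. We then realize them as $(X,Y)$ and $(\bar X,Y)$, with $X$ and $\bar X$ conditionally independent given $Y$. The triple $(X,\bar X,Y)$ is stationary.

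\begin{definition}\label{def:class}
Fix the orders $p,q$, a family of kernels $\{G^\varphi:\varphi\in\Phi\}$ and a stationary solution $(X,Y)$ for $(\theta,G^\varphi)$. We denote by $[\theta,\varphi]$ the set of all $(\bar\theta,\bar\varphi)\in\R^{1+p+q}\times\Phi$ that admit a stationary solution equivalent to $(X,Y)$. We denote by $\langle\theta\rangle$ the set of all $\bar\theta$ whose recursion \eqref{eq:rec} is satisfied by $(X,U)$.
\end{definition}

Both sets refer to the given solution, which need not be unique. Clearly $\langle\theta\rangle\times\{\varphi\}\subset[\theta,\varphi]$. The parameter is \emph{identifiable} if $[\theta,\varphi]$ is a singleton.

\section{Examples}\label{sec:examples}

\subsection{Count models}\label{sec:count}
Let $\mathsf X=\R$ and let $G^\varphi(x;\cdot)$ be the negative binomial law with mean $\nu(x)$ and shape $\varphi\in(0,\infty]$, where $\varphi=\infty$ stands for the Poisson law. We consider three specifications:
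\begin{enumerate}[(a)]
\item $\nu(x)=e^x$ and $\Upsilon(y)=\ln(1+y)$, as in \cite{ft};
\item $\nu(x)=e^x$ and $\Upsilon(y)=y$;
\item $\nu(x)=\ln(1+e^x)$ and $\Upsilon(y)=y$.
\end{enumerate}

Explosive poles do occur in stationary count models. Take the Poisson case of (a) with $p=q=1$ and $b_1=-a_1>1$, so that $X_{t+1}=\omega+b_1(U_t-X_t)$. Given $X_t=x$, the mean of $|U_t-x^+|$ is at most $3$. Indeed, $U_t\le Y_t$ handles $x\le0$, and $|\ln s|\le s+1/s$ with $s=(1+Y_t)e^{-x}$ handles $x>0$. The function $V(x)=x^++2b_1x^-$ therefore satisfies $\E[V(X_{t+1})\mid X_t=x]\le V(x)/2+c$. As the chain is Feller, a stationary solution exists.

\subsection{The Gaussian model}\label{sec:gauss}
Let $G(x;\cdot)=\mathcal N(x,1)$. Take $\Upsilon(y)=y$, $p=q=1$ and $\theta=(0,a,a^{-1}-a)$ with $|a|>1$. Then $X_{t+1}=a^{-1}X_t+(a^{-1}-a)\varepsilon_t$, where the $\varepsilon_t=Y_t-X_t$ are i.i.d.\ standard normal. The stationary solution is unique and Gaussian, with $\operatorname{Var}X_0=a^2-1$ and $\operatorname{Cov}(X_t,Y_0)=0$ for $t\ge1$. Hence $Y$ is i.i.d.\ $\mathcal N(0,a^2)$. The values $a$ and $-a$ cannot be distinguished, although $P$ and $Q$ are coprime. This is the classical all-pass phenomenon.

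\subsection{A non-Gaussian counterexample}\label{sec:tele}
The next example reads a noncausal autoregression in forward time, as is done in \cite{gz17}. Let the $Y_t=U_t$ be i.i.d.\ with law $\mu$, where $e^{U_0}$ is positive stable with Laplace transform $e^{-\sqrt s}$. For $m\ge1$, put $X_t=-\sum_{j\ge0}2^{-j-1}U_{t+jm}$, so that
\[
X_{t+m}=2X_t+U_t.
\]
If $\mathcal E$ is a standard exponential variable independent of $U_0$, then $(\mathcal Ee^{-U_0})^{1/2}$ is standard exponential. Thus $X_t$ has density $f(x)=\exp(x-e^x)$. Now $U_t$ and $X_{t+m}$ are independent, and $\cF_t$ is generated by $X_t$ and by a family of variables independent of $(U_t,X_t)$. So \eqref{eq:model} holds with
\[
G(x;\dd u)=\frac{2f(2x+u)}{f(x)}\,\mu(\dd u).
\]
Neither this kernel nor the law of $Y$ depends on $m$. In the model of order $(2,2)$, the parameter given by $m=2$ has coprime polynomials $P=z^2-2$ and $Q=1$, and yet it cannot be distinguished from the one given by $m=1$.

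\section{Main results}\label{sec:main}

\subsection{General kernels}
In the following statement, the orders and the kernels of the two models may differ.

\begin{theorem}\label{thm:general}
Let $(X,Y)$ and $(\bar X,Y)$ be equivalent stationary solutions for $(\theta,G)$ and $(\bar\theta,\bar G)$. If $R$ and $\bar R$ have the same explosive poles, then $G(X_0;\cdot)=\bar G(\bar X_0;\cdot)$ a.s.
\end{theorem}

The proof is given in Section~\ref{sec:proof-general}. To draw conclusions on the parameter, we use two assumptions in the setting of Definition~\ref{def:class}.
\begin{enumerate}[label=(A-\arabic*)]
\item\label{A1} The map $(\varphi,x)\mapsto G^\varphi(x;\cdot)$ is one-to-one.
\item\label{A2} With positive probability, $\tilde G^\varphi(X_0;\cdot)$ is not a Dirac mass.
\end{enumerate}
Write $P=DP_0$ and $Q=DQ_0$, where $D$ is the monic greatest common divisor, and set $W=P_0(S)X-S^{p-q}Q_0(S)U$. The real polynomials $\Pi$ for which $\Pi(S)W$ is constant form an ideal containing $D$. Let $D_W$ be its monic generator.

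\begin{corollary}\label{cor:general}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[(i)]
\item The elements of $[\theta,\varphi]$ that have the same explosive poles as $\theta$ are exactly those of $\langle\theta\rangle\times\{\varphi\}$.
\item The set $\langle\theta\rangle$ is an affine space of dimension $\deg D-\deg D_W$, and the roots of $D_W$ are simple and of modulus one. In particular, $\langle\theta\rangle=\{\theta\}$ if $P$ and $Q$ are coprime, and $\langle\theta\rangle$ contains a line if they have a common root off the unit circle.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\bar\theta\in\langle\theta\rangle$. Eliminating $X$ between the two recursions shows that $(\bar PQ-P\bar Q)(S)U$ is constant. If this polynomial were non-zero, $U_0$ would be $\cF_0$-measurable, contrary to \ref{A2}. Hence $\bar R=R$, that is, $(\bar P,\bar Q)=(\bar DP_0,\bar DQ_0)$ with $\bar D$ monic of degree $\deg D$. For any such pair, the recursion reads $\bar D(S)W=\bar\omega$. It holds for some $\bar\omega$ if and only if $D_W$ divides $\bar D$, and $\bar\omega$ is then linear in $\bar D$. With Lemma~\ref{lem:trig} below, this proves (ii) and one inclusion in (i). For the other inclusion, Theorem~\ref{thm:general} and \ref{A1} give $\bar\varphi=\varphi$ and $\bar X=X$.
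\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(1)]
\item If the parameter set only allows roots of $P$ in the closed unit disc, there are no explosive poles and Corollary~\ref{cor:general} describes the whole equivalence class. It thus contains the criterion of \cite[Theorem~17]{drs}. By Section~\ref{sec:gauss}, the radius $1$ cannot be increased, even for unique stationary solutions with all moments finite.
\item The polynomial $D_W$ records periodic components of $X$ that are not generated by the observations. For instance, if $\theta=(\omega,-1,0)$ and $X$ alternates between two distinct values, then $\langle\theta\rangle=\{\theta\}$ although $Q=0$.
\end{enumerate}
\end{remark}

\subsection{Regular kernels}
It remains to decide whether the explosive poles are identified. Call a function on an open set \emph{elementary} if it is built from constants and coordinates by finitely many sums, products, exponentials, logarithms of positive functions and reciprocals of non-vanishing functions. A kernel is \emph{regular} if it satisfies (K-1) and one of (K-2), (K$'$-2).
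\begin{enumerate}[leftmargin=4em]
\item[(K-1)] We have $\mathsf X=\R$, the map $x\mapsto\tilde G(x;\cdot)$ is one-to-one, and $\tilde G(x;\dd u)=g(x,u)\mu(\dd u)$ for a $\sigma$-finite measure $\mu$ with support $\sU\subset\R$. The function $g$ is positive and continuous on $\R\times\sU$, and bounded on $\R\times K$ for each compact $K\subset\sU$.
\item[(K-2)] (\emph{Real case}.) We have $\sU=\R$, the function $F=\ln g$ is smooth, and $g(x,u)\to0$ as $|x|\to\infty$, locally uniformly in $u$. Here we set $\sL=I=\R$ and $h=0$.
\item[(K$'$-2)] (\emph{One-sided case}.) The set $\sU$ is bounded below and contains a progression $\sL=u_*+d\,\Z_{\ge0}$, with $d>0$. For $u\in\sL$, we have $g(x,u)\to0$ as $|x|\to\infty$, and $\ln g(x,u)=F(x,u)+h(u)$. Here $h$ is arbitrary and $F$ is elementary on $\R\times I$, for an open half-line $I\supset\sL$.
\end{enumerate}
Several kernels are \emph{jointly regular} if they are regular with the same $\mu$, $\sL$ and $I$. Subscripts on $F$ denote partial derivatives.

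\begin{definition}
A pair $(\theta,G)$ with a regular kernel is \emph{exceptional} if one of the following holds on $\R\times I$.
\begin{enumerate}[label=(E-\arabic*)]
\item\label{E1} $F_x$ is a polynomial in $(x,u)$ of degree at most two.
\item\label{E2} $R(z)=b/(z^m-a)$ for some $m\ge1$, $|a|>1$ and $b\ne0$, and there are a smooth function $\Psi$ and a real number $c$ such that the $x$-derivative of
\[
F(x,u)-\Psi(c+ax+bu)+\Psi(x)
\]
is affine in $(x,u)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X,Y)$ and $(\bar X,Y)$ be equivalent stationary solutions for $(\theta,G)$ and $(\bar\theta,\bar G)$, of arbitrary orders, with $G$ and $\bar G$ jointly regular. In the one-sided case, assume that $1$ is not a pole of $R$.
\begin{enumerate}[(i)]
\item If $(\theta,G)$ is not exceptional, every explosive pole of $R$ is a pole of $\bar R$, with at least the same multiplicity.
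\item If neither pair is exceptional, then $G(X_0;\cdot)=\bar G(\bar X_0;\cdot)$ a.s.
\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{sec:cond}--\ref{sec:solve}. Since regular kernels satisfy \ref{A2}, the following is immediate.

\begin{corollary}\label{cor:main}
Let the kernels $G^\varphi$ be jointly regular and satisfy \ref{A1}, and suppose that none of them belongs to an exceptional pair. Consider any stationary solution for $(\theta,G^\varphi)$, with $\sum_ka_k\ne1$ in the one-sided case. Then $[\theta,\varphi]=\langle\theta\rangle\times\{\varphi\}$, where $\langle\theta\rangle$ is described by Corollary~\ref{cor:general}(ii).
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}[(1)]
\item The counterexamples of Sections~\ref{sec:gauss} and~\ref{sec:tele} have regular kernels. The first satisfies \ref{E1}. The second satisfies \ref{E2}, with $\Psi=\ln f$, but not \ref{E1}. Composing two all-pass filters, with poles $2,3$ or with poles $2,-3$, gives a Gaussian counterexample outside \ref{E2}. We do not claim that every exceptional pair is non-identifiable.
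\item In the real case, \ref{E1} forces $\tilde G$ to be Gaussian. Indeed, the decay of $g$ for every $u\in\R$ reduces $F$ to $F(0,u)+x\phi(u)-cx^2$, with $c>0$ and $\phi$ of degree at most two. Then $\int e^{x\phi(u)}\tilde G(0;\dd u)=e^{cx^2}$. So $\phi$ has a non-degenerate normal law under $\tilde G(0;\cdot)$, which is only possible if $\phi$ is affine.
\item The proof borrows two classical ideas. Comparing likelihoods along orbits that separate and then meet again comes from the theory of Gibbs measures \cite{bowen}. Eliminating functions of different linear forms comes from the Darmois--Skitovich theorem \cite{klr}.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec:appli}

\subsection{The count models of Section~\ref{sec:count}}

\begin{theorem}\label{thm:count}
Consider one of the models (a), (b), (c), of any order $(p,q)$, with unknown shape $\varphi\in(0,\infty]$. For every $\theta$ with $\sum_ka_k\ne1$ and every stationary solution, $[\theta,\varphi]=\langle\theta\rangle\times\{\varphi\}$. In particular, $(\theta,\varphi)$ is identifiable in the whole of $\R^{1+p+q}\times(0,\infty]$ if $P$ and $Q$ are coprime, and it is not if they have a common root off the unit circle.
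\end{theorem}

\begin{proof}
The mean and the variance determine $(\varphi,x)$, so \ref{A1} holds. Let $\mu$ be the counting measure and $I=(0,\infty)$. In (a), take $\sL=\{k\ln2:k\ge1\}$ and $y(u)=e^u-1$. In (b) and (c), take $\sL=\Z_{\ge1}$ and $y(u)=u$. The kernels are then jointly regular, with
\[
F(x,u)=y(u)\eta(x)-\varphi\ln\Bigl(1+\frac{\nu(x)}\varphi\Bigr),\qquad \eta=\ln\frac{\nu}{1+\nu/\varphi},
\]
and the obvious limits when $\varphi=\infty$. We have $F_x=\eta'(x)(y(u)-\nu(x))$ with $\eta'>0$. This is not a polynomial, because $y$ is not one in (a), and $\nu$ is not rational in (b) and (c). So \ref{E1} fails.

Under \ref{E2}, $F_{xu}=\eta'(x)y'(u)$ would be a function of $ax+bu$, so that $b\,\eta''/\eta'=a\,y''/y'$. In (a), $\eta'$ would be a non-constant exponential, whereas $0<\eta'\le1$. In (b) and (c), $F_{xu}$ would be constant. Then $\Psi$ would be quadratic and \ref{E1} would hold. Corollary~\ref{cor:main} therefore applies.
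\end{proof}

\begin{remark}
If the kernel is known to be Poisson, the conclusion also holds when $\sum_ka_k=1$, provided that $P$ has no root outside the closed unit disc. By Lemma~\ref{lem:leaf}, $X_0$ is then a function of past observations, so the law of $Y_0$ given these observations is Poisson. A mixture of Poisson laws determines its mixing distribution, hence $\bar X=X$. We leave open the case where $R$ has both a pole at $1$ and an explosive pole.
\end{remark}

\subsection{The Gaussian model of Section~\ref{sec:gauss}}
Keep $G(x;\cdot)=\mathcal N(x,1)$, but let $\Upsilon$ be any smooth diffeomorphism of $\R$. The kernel is regular and $F_x=\Upsilon^{-1}(u)-x$. Each of \ref{E1} and \ref{E2} forces $\Upsilon$ to be affine. By Corollary~\ref{cor:main}, coprimeness thus implies identifiability on the whole parameter space as soon as $\Upsilon$ is not affine.

\section{Postponed proofs}\label{sec:proofs}

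\subsection{Two lemmas on stationary recursions}
For a real square matrix $M$, let $E_0(M)$ be the span of the real and imaginary parts of its eigenvectors with eigenvalues of modulus one. We use the following fact.
\begin{enumerate}
\item[$(*)$] Let $(\Delta_t)$ be a tight family of random vectors with $\Delta_t=M\Delta_{t-1}$. Suppose either that $t$ ranges over $\Z$, or that $t$ ranges over $t\le t_0$ and $M$ has spectral radius at most one. Then $\Delta_t\in E_0(M)$ a.s.
\end{enumerate}
Indeed, the component of $\Delta_t=M^k\Delta_{t-k}$ associated with the eigenvalues inside the unit circle tends to zero in probability as $k\to\infty$, and so vanishes. Reversing time disposes of the eigenvalues outside the circle. The remaining component $v$ satisfies $|M^{-k}v|\to\infty$ unless $v\in E_0(M)$.

\begin{lemma}\label{lem:trig}
Let $W$ be a stationary real process such that $\Pi(S)W$ is constant, for a real polynomial $\Pi\ne0$. Then $W$ is a.s.\ bounded, and $\Pi_1(S)W$ is constant, where $\Pi_1$ is the product of $z-\lambda$ over the distinct roots $\lambda$ of $\Pi$ of modulus one.
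\end{lemma}

\begin{proof}
Apply $(*)$ to the companion matrix of $(z-1)\Pi(z)$. This gives $W_t=\sum_\lambda c_\lambda\lambda^t$ with random coefficients, where $\lambda$ ranges over the roots of $(z-1)\Pi(z)$ of modulus one. If $\Pi(1)=0$, then $\Pi_1(S)W=0$. Otherwise $\Pi(1)c_1=\Pi(S)W$ is constant, and $\Pi_1(S)W=\Pi_1(1)c_1$.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $(\Gamma_t,V_t)_{t\in\Z}$ be stationary, with $V$ real, and let $\cG_t=\sigma(\Gamma_s:s\le t)$. Let $\Pi$ be a real monic polynomial of degree $k$ with all its roots in the closed unit disc. Suppose that $(\Pi(S)V)_{t-k}$ is $\cG_t$-measurable for all $t$. Then $(V_s)_{s\le0}$ and $\cG_\infty$ are conditionally independent given $\cG_0$.
\end{lemma}

\begin{proof}
After dividing by a power of $z$, we may assume that $\Pi(0)\ne0$. The case $k=0$ is trivial. Let $\mathbf V_t=V_{(t-k+1):t}$ and let $M$ be the companion matrix of $\Pi$, so that $\mathbf V_t-M\mathbf V_{t-1}$ is $\cG_t$-measurable. Choose a Euclidean norm for which $M$ is an isometry of $E_0(M)$, and let $\gamma$ be the associated standard Gaussian measure.

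Fix $t\ge0$. Let $\tilde V$ be a copy of $V$, conditionally independent given $\cG_t$, and put $\Delta_s=\mathbf V_s-\tilde{\mathbf V}_s$. Define
\[
\epsilon_t=\E\, e^{-|\Delta_0|^2/2}=\int\E\,\bigl|\E[e^{\mathrm i\langle y,\mathbf V_0\rangle}\mid\cG_t]\bigr|^2\,\gamma(\dd y).
\]
We have $\Delta_s=M\Delta_{s-1}$ for $s\le t$, so $|\Delta_0|=|\Delta_t|$ by $(*)$. Stationarity then gives $\epsilon_t=\epsilon_0$. By orthogonality, $\E[e^{\mathrm i\langle y,\mathbf V_0\rangle}\mid\cG_t]=\E[e^{\mathrm i\langle y,\mathbf V_0\rangle}\mid\cG_0]$ for almost every $y$. As $t$ is arbitrary, $\mathbf V_0$ is conditionally independent of $\cG_\infty$ given $\cG_0$. Finally, $M$ is invertible, so $(V_s)_{s\le0}$ is measurable with respect to $\sigma(\mathbf V_0)\vee\cG_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof-general}
The ratio $\bar R/R$ is holomorphic near each explosive pole. By Hermite interpolation, there is a real polynomial $L$ such that $\bar R(z)-L(1/z)R(z)$ has no explosive pole. (If there are none to begin with, take $L=0$.) Write this function as $N/\Pi$ in lowest terms, with $\Pi$ monic. It vanishes at infinity, so $\deg N<\deg\Pi$. Set
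\[
V=\bar X-L(S^{-1})X,\qquad W=\Pi(S)V-N(S)U.
\]
By the two recursions, $P(S)\bar P(S)W$ is constant. Lemma~\ref{lem:trig} provides a monic $\Pi_1$, with roots on the unit circle, such that $(\Pi_1\Pi)(S)V-(\Pi_1N)(S)U$ is constant. Hence Lemma~\ref{lem:ci} applies to $V$, with the polynomial $\Pi_1\Pi$ and $\cG_t=\cF_t$.

It follows that the law of $Y_0$ given $\cF_0\vee\sigma(V_s:s\le0)$ is $G(X_0;\cdot)$. This $\sigma$-field equals $\cF_0\vee\bar\cF_0$. By symmetry, the same conditional law is also $\bar G(\bar X_0;\cdot)$. \qed

\subsection{Conditioning on the past}\label{sec:cond}
From now on, we work under the assumptions of Theorem~\ref{thm:main}. Since $(X,U)$ is a stationary solution for the kernel $\tilde G$, we may take $Y=U$ when studying the poles.

The plan is as follows. The conditional density of a finite word of observations is a product of values of $g$ times an unknown integral. We construct pairs of words for which this integral asymptotically cancels in both models. This yields a functional equation for $F$ and $\bar F$, which we then solve.

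The state $Z_t=(X_{(t-p+1):t},U_{(t-q+1):(t-1)})$ obeys a linear system
\begin{equation}\label{eq:system}
Z_{t+1}=AZ_t+BU_t+\text{constant},\qquad X_t=CZ_t.
\end{equation}
Let $E_+$ be the real invariant subspace of $A$ associated with its eigenvalues of modulus larger than one. The $U$-coordinates vanish on $E_+$.

\begin{lemma}\label{lem:leaf}
The conditional law of $Z_0$ given $(U_s)_{s<0}$ is a.s.\ carried by $Z_0+E_+$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:general} and the injectivity in (K-1), two copies of $X$ that are conditionally independent given $U$ are equal. So $X$ is a function of $U$. Let $P_+$ be the monic factor of $P$ that collects its roots of modulus larger than one, and let $V_t=(P_+(S)X)_{t-\deg P_+}$. Lemma~\ref{lem:ci} applies with $\Pi=P/P_+$ and $\cG_t=\sigma(U_s:s<t)$. Being also $\cG_\infty$-measurable, $(V_s)_{s\le0}$ is $\cG_0$-measurable. Thus two copies of $(X_s)_{s\le0}$ that are conditionally independent given $\cG_0$ differ by a solution of $P_+(S)x=0$, which is the claim.
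\end{proof}

The joint state $\mathbf Z_t=(Z_t,\bar Z_t)$ also obeys a system of the form \eqref{eq:system}, with matrices $\bA,\bB$ and outputs $X_t=\bC\mathbf Z_t$ and $\bar X_t=\bar\bC\mathbf Z_t$. For any of these three systems, let $\sV=\operatorname{span}\{A^kB:k\ge0\}$ and $n=\dim\sV$, and let $\chi$ be the monic polynomial of degree $n$ with $\chi(A)B=0$. It is the least common denominator of the entries of $(z-A)^{-1}B$. These entries are $R$, $\bar R$ or $1$, multiplied by powers of $z$. So the non-zero roots of $\chi$ are the non-zero poles of the transfer functions involved, with the larger multiplicity for the joint system.

The class of the state modulo $\sV$ follows an affine recursion that does not involve the input. It is therefore determined by the initial state, and it is a.s.\ bounded in time by Lemma~\ref{lem:trig}.

Let $\pi$ be the conditional law in Lemma~\ref{lem:leaf}, translated by $-Z_0$. It is a probability measure on $E_+$. For $u\in\sU^T$, let $x_0(u),\dots,x_{T-1}(u)$ be the outputs of \eqref{eq:system} started at $Z_0$ with input $u=u_{0:(T-1)}$. Set
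\begin{gather*}
H(u)=\sum_{t=0}^{T-1}\ln g(x_t(u),u_t),\qquad
k_u(\zeta)=\prod_{t=0}^{T-1}\frac{g(x_t(u)+CA^t\zeta,u_t)}{g(x_t(u),u_t)},\\
J(u)=\int k_u(\zeta)\,\pi(\dd\zeta).
\end{gather*}
Then $e^HJ$ is the conditional density of $U_{0:(T-1)}$ given the past. By (K-1) it is continuous on $\sU^T$. Therefore, almost surely,
\begin{equation}\label{eq:density}
e^{H(u)}J(u)=e^{\bar H(u)}\bar J(u)\qquad\text{for all $T$ and all $u\in\sU^T$}.
\end{equation}
Moreover, the derivative of Lebesgue measure with respect to a finite measure exists and is finite almost everywhere for the latter \cite[Theorem~2.12]{mattila}. Applying this to the conditional law of $Z_0$, we get, almost surely,
\begin{equation}\label{eq:dim}
\liminf_{r\to0}\ r^{-\dim E_+}\,\pi(|\zeta|\le r)>0,
\end{equation}
and likewise for $\bar\pi$. We now fix a realization for which all these almost sure properties hold.

A word $u\in\sL^T$ is called \emph{$K$-bounded} if $|u_t|\le K$ and $|x_t(u)|\le K$ for all $t<T$.

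\begin{lemma}\label{lem:ratio}
There is an infinite set $\mathsf T$ of integers such that, for every $K$, the following assertions and their analogues for the second model hold.
\begin{enumerate}[(i)]
\item There is a constant $c$ such that $J(u)\ge e^{-cT}$ for all $K$-bounded words of any length $T\ge1$.
\item Let $u^i,\tilde u^i$ be $K$-bounded words of length $T_i\in\mathsf T$ whose last $N_i$ letters agree. If $N_i\to\infty$ and
\[
\epsilon_i:=\sum_{T_i-N_i\le t<T_i}|x_t(u^i)-x_t(\tilde u^i)|\to0,
\]
then $J(\tilde u^i)/J(u^i)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa>1$ and a norm on $E_+$ with $|A\zeta|\ge\kappa|\zeta|$. Let $\Omega_{-1}=E_+$ and $\Omega_l=\{\zeta\in E_+:|A^l\zeta|\le1\}$ for $l\ge0$. The numbers $\beta_l=\pi(\Omega_l)$ are non-increasing. By \eqref{eq:dim}, $\beta_l\bar\beta_l\ge e^{-c_0(l+1)}$ for some $c_0>0$. So the sequence $e^{2c_0l}\beta_l\bar\beta_l$, $l\ge-1$, tends to infinity. Let $\mathsf T$ be the set of positive times at which it exceeds all its earlier values. By monotonicity,
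\begin{equation}\label{eq:record}
\beta_l\le e^{2c_0(T-l)}\beta_T\qquad(T\in\mathsf T,\ -1\le l\le T),
\end{equation}
and the same holds for $\bar\beta$.

Let $u$ be $K$-bounded of length $T$. The constants below do not depend on $u$ or $T$. If $\zeta\in\Omega_l$, then $|A^t\zeta|\le\kappa^{t-l}$ for $0\le t\le l$. Since $\ln g$ is locally Lipschitz in $x$, the product of the factors of $k_u(\zeta)$ with $t\le l$ lies between two positive constants. In particular $J(u)\ge c_1\beta_T$ with $c_1>0$, which proves (i).

Now let $\zeta\in\Omega_l\setminus\Omega_{l+1}$ with $-1\le l<T$. For $t>l$ we have $|A^t\zeta|\ge\kappa^{t-l-1}$. The non-zero coordinates of $A^{t+p-1}\zeta$ are among $CA^t\zeta,\dots,CA^{t+p-1}\zeta$, so one of these numbers has modulus at least a constant times $\kappa^{t-l}$. Thus all factors of $k_u(\zeta)$ are bounded, and the smallest of any $p$ consecutive ones tends to zero uniformly as $t-l\to\infty$. It follows that
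\[
k_u(\zeta)\le c_2\,e^{-(2c_0+1)(T-l)}.
\]
Summing over $l$ and using \eqref{eq:record}, we obtain, for $T\in\mathsf T$ and $0\le s\le T$,
\begin{equation}\label{eq:tail}
\int_{E_+\setminus\Omega_{T-s}}k_u\,\dd\pi\le c_3e^{-s}\beta_T\le c_4e^{-s}J(u).
\end{equation}

Finally, fix $s$ and let $\zeta\in\Omega_{T_i-s}$. Then $|CA^t\zeta|\le c(s)\kappa^{t-T_i}$ for $t<T_i$. Treating the last $N_i$ factors and the earlier ones separately, we get
\[
|\ln k_{\tilde u^i}(\zeta)-\ln k_{u^i}(\zeta)|\le c'(s)\,(\epsilon_i+\kappa^{-N_i}).
\]
Combine this with \eqref{eq:tail} for both words. Letting $i\to\infty$ and then $s\to\infty$ proves (ii).
\end{proof}

\subsection{Choosing the inputs}
Consider any one of the three systems. The \emph{response} to a sequence $\alpha$ that vanishes in the remote past is $\rho_t=\sum_{s<t}A^{t-1-s}B\alpha_s$. For a monic polynomial $f(z)=\sum_{k=0}^lf_kz^{l-k}$, put $(f*e)_t=\sum_kf_ke_{t-k}$. Writing $\chi(z)(z-A)^{-1}B=\sum_{k=1}^nB_kz^{n-k}$, we see that, if $e$ vanishes in the remote past,
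\begin{equation}\label{eq:response}
\text{the response to $\chi*e$ is}\quad\rho_t=\sum_{k=1}^nB_ke_{t-k}.
\end{equation}

\begin{lemma}\label{lem:steer}
In the one-sided case, assume that $\chi$ has no root in $[1,\infty)$. For all $K$ and $N$ there is $K'$ with the following property. Suppose that $|z_0|\le K$ and that the forward orbit of the class of $z_0$ modulo $\sV$ is bounded by $K$. Then some input $(u_t)_{t\ge0}$ in $\sL$, with $u_t\ge N$ in the one-sided case, produces states with $|u_t|+|z_t|\le K'$ for all $t$.
\end{lemma}

\begin{proof}
With $n$ real inputs, one can reach any point of the coset of $\sV$ prescribed $n$ steps later. Aiming every $n$ steps at a point of smallest norm gives a real input $v$ for which $v$ and the states are uniformly bounded. (If $n=0$, take $v=0$.) This settles the real case.

In the one-sided case, write $\chi=\chi_-\chi_+$, where $\chi_-$ collects the roots in the open unit disc. Then $\chi_+>0$ on $[0,\infty)$. By the theorem of Poincar\'e and P\'olya \cite[Theorem~56]{hlp}, the monic polynomial $f=(1+z)^k\chi_+$ has non-negative coefficients for large $k$. The sequence $\gamma=f*\mathbf 1_{\{t\ge0\}}$ thus satisfies $1\le\gamma_t\le f(1)$ for $t\ge0$. Moreover $\gamma=\chi*e$, where $e$ solves the stable recursion $\chi_-*e=(1+z)^k*\mathbf 1_{\{t\ge0\}}$ and is therefore bounded. By \eqref{eq:response}, the response to $\gamma$ is bounded. Adding a multiple of $\gamma$, we can make $\inf_tv_t$ as large as we wish.

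It remains to round the input, which we do as in sigma-delta quantization. Choose a new sequence $e_t\in[0,d)$, $t\ge0$, recursively so that $u_t=v_t+(\chi*e)_t\in u_*+d\Z$. By \eqref{eq:response}, this changes the input and the states by amounts that are bounded independently of $v$.
\end{proof}

\begin{lemma}\label{lem:poles}
In the one-sided case, neither $R$ nor $\bar R$ has a pole in $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ be a pole for one of the two models, and consider the system of that model. As $\chi(\lambda)=0$, the formula $\ell(f(A)B)=f(\lambda)$, for polynomials $f$, defines a linear form on $\sV$ with $\ell A=\lambda\ell$ and $\ell B=1$. Extend it to the whole state space. If $\lambda=1$, it vanishes on $\sV\cap E_+$, and we choose an extension that vanishes on $E_+$. For any input,
\[
\ell z_{t+1}=\lambda\,\ell z_t+u_t+\epsilon_t,
\]
where $\epsilon_t$ is an affine function of the class of $z_t$ modulo $\sV$. So $(\epsilon_t)_{t\ge0}$ is bounded and determined by the initial state.

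Suppose that $\lambda>1$. The variables $U_t$ are bounded below, and $U_0$ is unbounded above conditionally on the initial state. Hence $\ell Z_t\to\infty$ with positive probability, which contradicts stationarity.

Suppose that $\lambda=1$. By assumption, the model in question is the second one, and we now know that $R$ has no pole in $[1,\infty)$. Lemma~\ref{lem:steer} gives a bounded input with $u_t\ge1+\sup_s|\epsilon_s|$ that keeps the state of the first model bounded. By Lemma~\ref{lem:ratio}(i), the left-hand side of \eqref{eq:density} decays at most exponentially along this input. In the second model, $\ell(\bar z_t+\bar A^t\zeta)=\ell\bar z_t\to\infty$ for all $\zeta\in\bar E_+$. As the input is bounded, the largest modulus among $\bar p$ consecutive outputs tends to infinity, uniformly in $\zeta$. So the right-hand side of \eqref{eq:density} decays faster than any exponential, a contradiction.
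\end{proof}

Lemma~\ref{lem:steer} therefore applies to the joint system. From now on, $\sV$, $n$ and $\chi$ refer to that system. We assume that $\chi$ has a non-zero root, since otherwise there is no explosive pole. The next lemma, a pigeonhole argument in the manner of Siegel's lemma, produces integer perturbations that leave almost no trace on the state.

\begin{lemma}\label{lem:pigeon}
There exist an integer $M$ and finitely supported integer sequences $\alpha^i$, $i\ge1$, with $\alpha^i_0\ne0$ and $\alpha^i_t=0$ for $t>0$, whose responses $\rho^i$ satisfy
\[
|\alpha^i_t|,\ |\rho^i_t|\le M\quad(t\le n),\qquad\sum_{n<t\le i}|\rho^i_t|\le1/i.
\]
\end{lemma}

\begin{proof}
Let $n_1\ge1$ be the largest index with $\chi_{n_1}\ne0$, and let $N\ge2$ and $L$ be integers. With the convention $e_t=0$ for $t\le0$, exactly $N^L$ vectors $e_{1:L}\in[0,N)^L$ satisfy $(\chi*e)_t\in\Z$ for $1\le t\le L$. For large $L$, two of them differ by $O(N^{1-L/n_1})$ in each of their last $n_1$ entries. Let $e$ now denote their difference. Put $\alpha_t=(\chi*e)_t$ for $t\le L$ and $\alpha_t=0$ for $t>L$, and extend $e$ so that $\chi*e=\alpha$ everywhere. Then $\alpha$ is a non-zero integer sequence, bounded by $N\sum_k|\chi_k|$.

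Let $l$ be the last index with $\alpha_l\ne0$. Solving $(\chi*e)_t=0$ backward for $l<t\le L$ gives
\[
\max_{l-n_1<t\le l}|e_t|=O(\Lambda^LN^{1-L/n_1}),
\]
where $\Lambda\ge1$ depends only on $\chi$. Fix $N>\Lambda^{n_1}$, shift the index $l$ to $0$ and let $L\to\infty$. Then $|e_t|\le N$ for $t\le0$, and $e_t\to0$ for each $t>-n_1$. By \eqref{eq:response}, a suitable subsequence has the required properties.
\end{proof}

\subsection{A functional equation}
For a joint state $z$ and $u\in I$, set $\mathbf F(z,u)=F(\bC z,u)-\bar F(\bar\bC z,u)$. Given $j\le n$, a state $z$ and inputs $v=v_{j:n}$, denote by $z_j=z,z_{j+1},\dots,z_n$ the resulting states.

\begin{proposition}\label{prop:identity}
There exist sequences $(\alpha_t)_{t\in\Z}$ in $\Z$ and $(\rho_t)_{t\in\Z}$ in $\sV$ with
\[
\rho_{t+1}=\bA\rho_t+\bB\alpha_t,\qquad\alpha_0\ne0,\qquad\alpha_t=0\ \ (t>0),\qquad\rho_t=0\ \ (t>n),
\]
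and cosets $\sM_j$ of $\sV$, such that for each $j\le n$ the function
\[
\Sigma_j(z,v)=\sum_{t=j}^n\nabla\mathbf F(z_t,v_t)\cdot(\rho_t,\alpha_t),\qquad z\in\sM_j,\ v\in I^{n-j+1},
\]
is the sum of a function of $z$ and a function of $v$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the limiting objects.} Take $\alpha^i$, $\rho^i$ and $M$ from Lemma~\ref{lem:pigeon}. Choose $T_i\in\mathsf T$ so large that $\tau_i=T_i-i$ is at least $i$ and $\alpha^i_t=0$ for $t<-\tau_i$. Restrict $i$ to a subsequence along which, for every $t$, the quantities $\alpha^i_t$, $\rho^i_t$ and $\mathbf Z_{\tau_i+t}+\sV$ converge. Their limits define $\alpha_t$, $\rho_t$ and $\sM_t$.

\textbf{Step 2: a discrete identity.} Fix $j\le n$ and $\delta>0$, with $\delta\in d\Z$ in the one-sided case, and let $\sL_\delta=\sL+\delta M$. Lemma~\ref{lem:steer} provides a bounded input $u^\circ$ in $\sL_\delta$ whose states, started at $\mathbf Z_0$, are bounded. Along a further subsequence, its state at time $\tau_i+j-n$ converges.

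Given $y\in\sL_\delta^n$ and $v\in\sL_\delta^{n-j+1}$, define a word $u^i$ of length $T_i$ as follows. It agrees with $u^\circ$ before time $\tau_i+j-n$. It continues with $y$, then with $v$, and ends with an input provided by Lemma~\ref{lem:steer}. Its letters and states are bounded uniformly in $i$. Its state at time $\tau_i+j$ converges to a point $z(y)$, and $y\mapsto z(y)$ extends to an affine bijection from $\R^n$ onto $\sM_j$.

Define $\tilde u^i$ by $\tilde u^i_{\tau_i+t}=u^i_{\tau_i+t}+\delta\alpha^i_t$. Its letters belong to $\sL$, and its state at time $\tau_i+t$ differs from that of $u^i$ by $\delta\rho^i_t$. Lemma~\ref{lem:ratio}(ii) applies in both models, with $N_i=i-n-1$. By \eqref{eq:density},
\[
(H-\bar H)(\tilde u^i)-(H-\bar H)(u^i)\longrightarrow0.
\]
In this sum over times, the terms before $\tau_i+j$ do not depend on $v$. Those after $\tau_i+n$ add up to $O(1/i)$. The remaining ones converge to $\Sigma^\delta(z(y),v)$ plus a function of $v$ alone, which comes from $h-\bar h$, where
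\[
\Sigma^\delta(z,v)=\sum_{t=j}^n\bigl[\mathbf F(z_t+\delta\rho_t,v_t+\delta\alpha_t)-\mathbf F(z_t,v_t)\bigr].
\]
Consequently,
\begin{equation}\label{eq:box}
\Sigma^\delta(z,v)-\Sigma^\delta(z,\tilde v)-\Sigma^\delta(\tilde z,v)+\Sigma^\delta(\tilde z,\tilde v)=0
\end{equation}
whenever $z=z(y)$, $\tilde z=z(\tilde y)$ and all entries of $y,\tilde y,v,\tilde v$ lie in $\sL_\delta$.

\textbf{Step 3: passing to continuous variables.} We claim that \eqref{eq:box} holds for all $\delta>0$, all $z,\tilde z\in\sM_j$ and all $v,\tilde v$ with entries in $I+\delta M$. In the real case, this is Step~2.

In the one-sided case, we use Wilkie's theorem \cite{wilkie} that the real exponential field is o-minimal. It implies that the zero set of an elementary function on an interval is a finite union of points and intervals. Such a function is analytic, so it vanishes identically if it has infinitely many zeros. Apply this to the entries of $y,\tilde y,v,\tilde v$, one at a time. This proves the claim for $\delta\in d\Z_{>0}$. Next, fix $z,\tilde z\in\sM_j$ and write $v=v^0+\delta M$ and $\tilde v=\tilde v^0+\delta M$ entrywise, where $v^0,\tilde v^0$ have fixed entries in $I$. The left-hand side of \eqref{eq:box} becomes an elementary function of $\delta\in(0,\infty)$ that vanishes on $d\Z_{>0}$. The claim follows.

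With this last parametrization, divide \eqref{eq:box} by $\delta$ and let $\delta\to0$. We obtain the same identity for $\Sigma_j$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:solve}
By Lemma~\ref{lem:poles}, the assumptions are symmetric in the two models. So (ii) follows from (i) and Theorem~\ref{thm:general}. To prove (i), let $\lambda$ be an explosive pole of $R$ whose multiplicity in $\bar R$ is smaller, possibly zero. We show that $(\theta,G)$ is exceptional.

The vector $e=\lim_{z\to\lambda}\chi(z)(z-\bA)^{-1}\bB$ lies in the complexification of $\sV$ and satisfies
\[
\bA e=\lambda e,\qquad\bC e=(\chi R)(\lambda)\ne0,\qquad\bar\bC e=(\chi\bar R)(\lambda)=0.
\]
Differentiating $\Sigma_j$ with respect to $z$ in the direction $e$ thus eliminates the second model. Write $x_t=\bC z_t$ and $\xi_t=\bC\rho_t$. By Proposition~\ref{prop:identity}, for all $j\le n$ and $z\in\sM_j$, the sum
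\[
\Xi_j=\sum_{t=j}^n\lambda^t\bigl[\xi_tF_{xx}(x_t,v_t)+\alpha_tF_{xu}(x_t,v_t)\bigr]
\]
does not depend on $v\in I^{n-j+1}$.

Let $m$ be the least index with $r_m=\bC\bA^{m-1}\bB\ne0$. We use three observations.
\begin{enumerate}[(1)]
\item The output $x_t$ depends on $v_s$ only if $s\le t-m$, and the coefficient of $v_{t-m}$ is $r_m$.
\item For fixed $v$, each $x_t$ takes all real values as $z$ ranges over $\sM_j$, because $\bC\bA^{t-j}e\ne0$.
\item For every real $\sigma$, the sequence $\xi-\sigma\alpha$ is non-zero. Indeed, $P(S)\xi=S^{p-q}Q(S)\alpha$, the function $R$ is not constant, and no non-zero Laurent polynomial in $S$ annihilates a sequence with a last non-zero term.
\end{enumerate}
Let $k$ be the last index with $\xi_k\ne0$.

\smallskip\noindent\textbf{Case 1: $k>0$.} Here $\Xi_k=\lambda^k\xi_kF_{xx}(x_k,v_k)$. So $F_{xxu}=0$, that is, $F_x=\phi(u)+\psi(x)$, and
\[
\Xi_j=\sum_{t\ge j}\lambda^t[\xi_t\psi'(x_t)+\alpha_t\phi'(v_t)].
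\]
For $j=k-m$, differentiation in $v_j$ gives $\lambda^k\xi_kr_m\psi''(x_k)+\lambda^j\alpha_j\phi''(v_j)=0$. By (2), $\psi''$ is constant. Differentiating $\Xi_0$ twice in $v_0$ then gives $\phi'''=0$. Hence \ref{E1} holds.

\smallskip\noindent\textbf{Case 2: $k<0$.} Here $\Xi_0=\alpha_0F_{xu}(x_0,v_0)$. So $F_x=u\phi(x)+\psi(x)$, and
\[
\Xi_j=\sum_{t\ge j}\lambda^t[\xi_tv_t\phi'(x_t)+\xi_t\psi'(x_t)+\alpha_t\phi(x_t)].
\]
The second derivative of $\Xi_{-m}$ in $v_{-m}$ is $\alpha_0r_m^2\phi''(x_0)$, so $\phi$ is affine. The second derivative of $\Xi_{k-m}$ in $v_{k-m}$ is then $\lambda^k\xi_kr_m^2\psi'''(x_k)$, so $\psi'''=0$. Again \ref{E1} holds.

\smallskip\noindent\textbf{Case 3: $k=0$.} Put $\sigma=\xi_0/\alpha_0\ne0$. From $\Xi_0$ we get $\sigma F_{xxu}+F_{xuu}=0$. So $F_{xu}$ is a function of $x-\sigma u$, and $F_x=\phi(x-\sigma u)+\psi(x)$. With $w_t=x_t-\sigma v_t$ and $\eta_t=\xi_t-\sigma\alpha_t$, we have
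\[
\Xi_j=\sum_{t\ge j}\lambda^t[\eta_t\phi'(w_t)+\xi_t\psi'(x_t)].
\]
Let $l$ be the last index with $\eta_l\ne0$, which exists by (3). The latest input that enters the $\phi$-terms is $v_l$, and the latest that enters the $\psi$-terms is $v_{-m}$. If $l\ne-m$, differentiating in the later of these two inputs shows that one of $\phi''$ and $\psi''$ vanishes. Differentiating in the earlier one shows that the other vanishes too. So \ref{E1} holds.

If $l=-m$, differentiating $\Xi_{-m}$ in $v_{-m}$ gives
\begin{equation}\label{eq:last}
-\sigma\lambda^{-m}\eta_{-m}\,\phi''(w_{-m})+r_m\xi_0\,\psi''(x_0)=0.
\end{equation}
Both $w_{-m}$ and $x_0$ are affine functions of $(z,v_{-m})\in\sM_{-m}\times I$, and each takes all real values. If their linear parts are independent, \eqref{eq:last} gives $\phi'''=\psi'''=0$, and \ref{E1} holds.

Otherwise, $x_0=c+aw_{-m}$ for some real $a$ and $c$. Comparing linear parts, we find that $b:=r_m=-a\sigma$ and that $\bC\bA^m=a\bC$ on $\sV$. Hence $r_{s+m}=ar_s$ for all $s\ge1$, so that $R(z)=b/(z^m-a)$. In particular, $a=\lambda^m$ and $|a|>1$. Moreover, $\xi_0=\bC\bA^m\rho_{-m}+r_m\alpha_{-m}=a\eta_{-m}$. Equation \eqref{eq:last} now reads
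\[
\phi''(w)+a^3\psi''(c+aw)=0,\qquad w\in\R.
\]
Let $\Psi$ be a primitive of $-\psi$. The $x$-derivative of $F(x,u)-\Psi(c+ax+bu)+\Psi(x)$ equals $\phi(w)+a\psi(c+aw)$ at $w=x-\sigma u$. By the last display, it is affine. Hence \ref{E2} holds, and the proof is complete. \qed

\end{document}
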